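\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\half{\frac12}
\newcommand{\qhyp}[5]{\,\mbox{}_{#1}\phi_{#2}\!\left(
  \genfrac{}{}{0pt}{}{#3}{#4};#5\right)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the dual addition formula for\\
continuous $q$-ultraspherical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Koornwinder's dual addition formula for continuous
$q$-ultraspherical polynomials by two short inductions. Both rest on one
contiguous relation with a free parameter, which is read off from the
generating function. The proof needs no orthogonality relation, no
linearization or addition formula, and no $q$-hypergeometric summation or
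transformation.
\end{abstract}

\section{Introduction}
This paper gives an elementary proof of the dual addition formula for
continuous $q$-ultraspherical polynomials, the main result of
Koornwinder \cite[Theorem 4.3]{K2}. The only fact about these polynomials
that we use is the generating function which defines them.

The product formula for ultraspherical polynomials is the constant term of
an orthogonal expansion, the addition formula. Askey asked whether the
linearization formula
\[
p_\ell(x)\,p_m(x)=\sum_{j=0}^{\min(\ell,m)}a_j\,p_{\ell+m-2j}(x)
\]
is likewise the constant term of an expansion. Koornwinder \cite{K1} showed
that it is. The $a_j$ are weights for certain Racah polynomials, and
$p_{\ell+m-2j}(x)$, as a function of $j$, has an explicit expansion in these
polynomials. This is the \emph{dual addition formula}. Its $q$-analogue in
\cite{K2} involves $q$-Racah polynomials.

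Two proofs are given in \cite{K2}, and we know of no others. The first starts
from Rogers' linearization formula. It sums by parts, using the backward shift
equation for $q$-Racah polynomials, the $q$-Saalsch\"utz sum for a boundary
term, and a difference formula derived from $q$-ultraspherical orthogonality.
It then inverts the result by means of the $q$-Racah weights and norms.
The second proof transfers the Rahman--Verma addition formula \cite{RV} by
self-duality. So each proof starts from a substantial earlier identity.

We work directly with the sum on the right-hand side of the formula.
Multiplying its $k$th term by the $q$-Racah eigenvalue gives, up to a factor
independent of $k$, the $(k-1)$th term of the same sum with shifted parameters.
This yields one recurrence in $m$ (for $j=0$) and one in $j$. The left-hand side
satisfies the same two recurrences, because both are special cases of the
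contiguous relation \eqref{contig}.

The induction on $j$ borrows an idea from \cite{K1,K2}, namely to pair the
difference formula with a shift of the $q$-Racah parameters. Here the shift is
the forward one, which holds term by term. Earlier work on the case $j=0$ is
discussed in Remark \ref{history}.

\medskip
Section \ref{prelim} derives the two relations that we need, one for each
family of polynomials. The dual addition formula is stated and proved in
Section \ref{main}. Section \ref{limits} comments on the continuous $q$-Hermite
and ultraspherical cases.

\paragraph{Note}
Throughout, $0<q<1$. As in \cite{GR}, we write
$(a;q)_k:=\prod_{i=0}^{k-1}(1-aq^i)$, also with other bases in place of $q$,
and $(a_1,\ldots,a_r;q)_k:=(a_1;q)_k\cdots(a_r;q)_k$.

\section{The two families of polynomials}
\label{prelim}
\subsection{Continuous \boldmath$q$-ultraspherical polynomials}
Let $0<t<1$ and $x=\half(z+z^{-1})$. The \emph{continuous $q$-ultraspherical
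polynomials} are defined by \cite[(14.10.27)]{KLS}
\[
G_t(u):=\frac{(tuz,tuz^{-1};q)_\infty}{(uz,uz^{-1};q)_\infty}
=\sum_{n=0}^\infty C_n(x;t\,|\,q)\,u^n .
\]
We use two normalizations, of which the second is that of \cite[(3.7)]{K2}:
\begin{equation}
r_n^t:=\frac{(q;q)_n}{(t^2;q)_n}\,C_n(x;t\,|\,q),\qquad
R_n^{\beta;q}(x):=t^{\half n}\,r_n^t\quad(t=q^\half\beta).
\label{norm}
\end{equation}
Polynomials of negative degree are zero. Put
\[
D_t:=(1+t)^2-4tx^2,\qquad \kappa_t:=\frac{(1-t)\,D_t}{(1+t)(1-qt^2)}\,.
\]

\begin{lemma}
\label{lemC}
For $n\ge0$ the three-term recurrence
\begin{equation}
(1-q^n)\,r_{n-1}^t-2x(1-tq^n)\,r_n^t+(1-t^2q^n)\,r_{n+1}^t=0
\label{three}
\end{equation}
holds. For $n\ge1$ and every number $s$,
\begin{equation}
(1-s)\,r_{n-1}^t-2x(1-ts)\,r_n^t+(1-t^2s)\,r_{n+1}^t
=(q^n-s)\,\kappa_t\,r_{n-1}^{qt}.
\label{contig}
\end{equation}
\end{lemma}

\begin{proof}
Write $C_n:=C_n(x;t\,|\,q)$ and $C_n':=C_n(x;qt\,|\,q)$. Clearly
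\[
G_t(u)=(1-2xtu+t^2u^2)\,G_{qt}(u),\qquad
G_t(qu)=(1-2xu+u^2)\,G_{qt}(u).
\]
Compare coefficients in $G_t(u)-c\,G_t(qu)$ for $c=1,t,t^2$. This gives, for
all integers $n$,
\begin{align}
(1-q^{n+1})\,C_{n+1}&=(1-t)\big(2x\,C_n'-(1+t)\,C_{n-1}'\big),\label{a}\\
(1-tq^n)\,C_n&=(1-t)\big(C_n'-t\,C_{n-2}'\big),\label{b}\\
(1-t^2q^n)\,C_n&=(1-t)\big((1+t)\,C_n'-2xt\,C_{n-1}'\big).\label{c}
\end{align}
Add \eqref{a} to \eqref{c} taken at $n-1$. By \eqref{b} the result is
\[
(1-q^{n+1})\,C_{n+1}+(1-t^2q^{n-1})\,C_{n-1}=2x(1-tq^n)\,C_n,
\]
and multiplication by $(q;q)_n/(t^2;q)_n$ gives \eqref{three}.
Next eliminate $C_n'$ from \eqref{a} and \eqref{c}:
\[
(1+t)(1-q^{n+1})\,C_{n+1}-2x(1-t^2q^n)\,C_n=-(1-t)\,D_t\,C_{n-1}'.
\]
Multiplied by $(1-t)(q;q)_n/(t^2;q)_{n+1}$, this is \eqref{contig} for $s=1$.
For $s=q^n\ne1$, \eqref{contig} is \eqref{three}. Both sides of \eqref{contig}
are affine in $s$, so it holds for all $s$.
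\end{proof}

For $s=t^{-1}$ we get the difference formula \cite[(3.13)]{K2} in the form
\begin{equation}
t^{-1}r_{n-1}^t-r_{n+1}^t=\frac{t^{-1}-q^n}{1-t}\,\kappa_t\,r_{n-1}^{qt}
\qquad(n\ge1).
\label{diff}
\end{equation}

\subsection{\boldmath$q$-Racah polynomials}
The \emph{$q$-Racah polynomials} \cite[(14.2.1)]{KLS} are
\[
R_k(q^{-j}+cdq^{j+1};a,b,c,d\,|\,q):=
\qhyp43{q^{-k},abq^{k+1},q^{-j},cdq^{j+1}}{aq,bdq,cq}{q,q}.
\]
We need them for $a=b=q^{-1}t$, $c=q^{-m-1}$, $d=t^{-1}q^{-\ell}$ and
$0\le k\le\min(\ell,m)$, and then write them as
\begin{equation}
P_k^t(j;\ell,m):=\sum_{i=0}^k
\frac{(q^{-k},t^2q^{k-1},q^{-j},t^{-1}q^{j-\ell-m};q)_i}
{(q,t,q^{-\ell},q^{-m};q)_i}\,q^i .
\label{P}
\end{equation}
Observe that $P_0^t(j;\ell,m)=P_k^t(0;\ell,m)=1$. Put
\[
\lambda_k:=(1-q^{-k})(1-t^2q^{k-1}),\qquad\text{so that }\lambda_0=0.
\]
The following is the standard forward shift relation \cite[\S14.2]{KLS}.

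\begin{lemma}
For $1\le k\le\min(\ell,m)$,
\begin{equation}
P_k^t(j+1;\ell,m)-P_k^t(j;\ell,m)=
\frac{q\lambda_k\,(t^{-1}q^j-q^{\ell+m-j-1})}{(1-t)(1-q^\ell)(1-q^m)}\,
P_{k-1}^{qt}(j;\ell-1,m-1).
\label{forward}
\end{equation}
\end{lemma}

\begin{proof}
Let $y:=t^{-1}q^{-\ell-m}$. For $i\ge1$, taking out the common factors gives
\[
(q^{-j-1},yq^{j+1};q)_i-(q^{-j},yq^j;q)_i
=(1-q^i)(yq^j-q^{-j-1})\,(q^{-j},yq^{j+1};q)_{i-1}.
\]
Use this in \eqref{P}. The term $i=0$ cancels. The $i$th term becomes
\[
\frac{q\lambda_k\,(yq^j-q^{-j-1})}{(1-t)(1-q^{-\ell})(1-q^{-m})}
\]
times the $(i-1)$th term of $P_{k-1}^{qt}(j;\ell-1,m-1)$. This factor equals
the one in \eqref{forward}.
\end{proof}

\section{The dual addition formula}
\label{main}
\subsection{Statement and rescaling}
\begin{theorem}[Dual addition formula, {\cite[Theorem 4.3]{K2}}]
\label{thm}
Let $0<\beta<q^{-\half}$, and let $j,\ell,m$ be integers with
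$0\le j\le\min(\ell,m)$. Then
\begin{align}
R_{\ell+m-2j}^{\beta;q}(x)&=\sum_{k=0}^{\min(\ell,m)}
q^{\half k(k+\ell+m+2)}\beta^k\,\frac{1-\beta^2q^{2k}}{1-\beta^2q^k}\,
\frac{(q^{-\ell},q^{-m},q\beta^2;q)_k}{(q\beta,q\beta,q;q)_k}\nonumber\\
&\quad\times\frac{\prod_{i=0}^{k-1}
\big(4q^{i+\half}\beta x^2-(1+q^{i+\half}\beta)^2\big)}
{(-q^\half\beta;q^\half)_{2k}^2}\,
R_{\ell-k}^{q^k\beta;q}(x)\,R_{m-k}^{q^k\beta;q}(x)\nonumber\\
&\quad\times R_k\big(q^{-j}+\beta^{-1}q^{j-\ell-m-\half};
\beta q^{-\half},\beta q^{-\half},q^{-m-1},\beta^{-1}q^{-\ell-\half}\,|\,q\big).
\label{dual}
\end{align}
For $k=0$ the quotient $(1-\beta^2q^{2k})/(1-\beta^2q^k)$ is read as $1$.
\end{theorem}

We first remove the square roots. Put $t=q^\half\beta$, $c_0^t:=1$ and
\begin{align*}
c_k^t&:=(-1)^kq^{\half k(k-1)}\,\frac{1-t^2q^{2k-1}}{1-t^2q^{k-1}}\,
\frac{(t^2;q)_k}{(q;q)_k}\,
\frac{D_tD_{qt}\cdots D_{q^{k-1}t}}{(-t;q)_k^2\,(qt^2;q^2)_k^2}
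\qquad(k\ge1),\\
v_k^t(m)&:=(q^m;q^{-1})_k\,r_{m-k}^{q^kt},\qquad\quad
T_k^t(\ell,m):=c_k^t\,v_k^t(\ell)\,v_k^t(m).
\end{align*}
Thus $v_k^t(m)=0$ for $k>m$, and all sums over $k$ below are finite. We have
\begin{align*}
(q^{-m};q)_k\,R_{m-k}^{q^k\beta;q}(x)
&=(-1)^kq^{-\half k(m+1)}\,t^{\half(m-k)}\,v_k^t(m),\\
(q\beta;q)_k\,(-q^\half\beta;q^\half)_{2k}&=(-t;q)_k\,(qt^2;q^2)_k ,
\end{align*}
and the product over $i$ in \eqref{dual} is $(-1)^kD_t\cdots D_{q^{k-1}t}$.
So the $k$th term of \eqref{dual} equals
$t^{\half(\ell+m)}\,T_k^t(\ell,m)\,P_k^t(j;\ell,m)$, and \eqref{dual} says that
\begin{equation}
S_j^t(\ell,m):=\sum_{k=0}^{\min(\ell,m)}T_k^t(\ell,m)\,P_k^t(j;\ell,m)
=t^{-j}\,r_{\ell+m-2j}^t .
\label{goal}
\end{equation}

The terms $T_k^t$ have a simple shift property. For $k\ge1$, comparing the
definitions factor by factor gives
\[
c_k^t=\frac{-q^{k-1}(1-t^2)(1-qt^2)}{(1-t^2q^{k-1})(1-q^k)}\,
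\frac{D_t}{(1+t)^2(1-qt^2)^2}\,c_{k-1}^{qt}
=\frac{\kappa_t}{q\lambda_k}\,c_{k-1}^{qt}.
\]
Also $v_k^t(m)=(1-q^m)\,v_{k-1}^{qt}(m-1)$. Therefore
\begin{equation}
q\lambda_k\,T_k^t(\ell,m)=(1-q^\ell)(1-q^m)\,\kappa_t\,
T_{k-1}^{qt}(\ell-1,m-1)\qquad(k,\ell,m\ge1).
\label{shift}
\end{equation}

\subsection{Proof of the formula}
We prove \eqref{goal} for all $t\in(0,1)$ simultaneously.

\paragraph{Step 1: the case $j=0$, by induction on $m$.}
We must show that $S_0^t(\ell,m)=\sum_kT_k^t(\ell,m)$ equals $r_{\ell+m}^t$.
This is trivial if $\ell=0$ or $m=0$. Let $\ell\ge1$ and $m\ge0$.

For $k\le m$, replace $(n,t)$ by $(m-k,q^kt)$ in \eqref{three} and multiply by
$(q^m;q^{-1})_k$:
\[
(1-q^m)\,v_k^t(m-1)-2x(1-tq^m)\,v_k^t(m)
+\frac{(1-q^{m+1-k})(1-t^2q^{m+k})}{1-q^{m+1}}\,v_k^t(m+1)=0.
\]
For $k>m$ this holds too, since all three terms vanish. The last coefficient
is affine in $\lambda_k$:
\[
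\frac{(1-q^{m+1-k})(1-t^2q^{m+k})}{1-q^{m+1}}
=1-t^2q^m+\frac{q^m}{1-q^{m+1}}\,q\lambda_k .
\]
Multiply the recurrence by $c_k^t\,v_k^t(\ell)$, sum over $k$, and apply
\eqref{shift} to $q\lambda_kT_k^t(\ell,m+1)$. We obtain
\begin{multline}
(1-q^m)\,S_0^t(\ell,m-1)-2x(1-tq^m)\,S_0^t(\ell,m)
+(1-t^2q^m)\,S_0^t(\ell,m+1)\\
=(q^{\ell+m}-q^m)\,\kappa_t\,S_0^{qt}(\ell-1,m),
\label{recm}
\end{multline}
where the first term is absent if $m=0$. By \eqref{contig} with $n=\ell+m$ and
$s=q^m$, the polynomials $r_{\ell+m}^t$ satisfy the same recurrence. Since
$1-t^2q^m\ne0$, the claim for $m+1$ follows from the claim for $m$ and $m-1$.

\paragraph{Step 2: induction on $j$.}
Assume \eqref{goal} for a given $j$ and all $\ell,m\ge j$. Let $\ell,m\ge j+1$
and put $n:=\ell+m-2j-1\ge1$. Multiply \eqref{forward} by $T_k^t(\ell,m)$ and
sum over $k\ge1$. Using in turn \eqref{shift}, the induction hypothesis and
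\eqref{diff}, we find
\begin{align*}
S_{j+1}^t(\ell,m)-S_j^t(\ell,m)
&=q^j\,\frac{t^{-1}-q^n}{1-t}\,\kappa_t\,S_j^{qt}(\ell-1,m-1)\\
&=t^{-j}\,\frac{t^{-1}-q^n}{1-t}\,\kappa_t\,r_{n-1}^{qt}
=t^{-j-1}r_{n-1}^t-t^{-j}r_{n+1}^t .
\end{align*}
Since $S_j^t(\ell,m)=t^{-j}r_{n+1}^t$, we conclude that
$S_{j+1}^t(\ell,m)=t^{-j-1}r_{n-1}^t$. This is \eqref{goal} for $j+1$, and
Theorem \ref{thm} is proved.\qed

\begin{remark}
The linearization formula is now a consequence of the theorem. Let
$\ell\ge m\ge1$. The polynomials $P_k(j):=P_k^t(j;\ell,m)$ satisfy
\[
\sum_{j=0}^m w(j)\,P_k(j)\,P_{k'}(j)=h_k\,\delta_{k,k'}\qquad(0\le k,k'\le m),
\]
with the explicit $q$-Racah weights $w(j)$ and norms $h_k$ of
\cite[(14.2.2)]{KLS}. Hence \eqref{goal} gives
\[
\sum_{j=0}^m w(j)\,P_k(j)\,R_{\ell+m-2j}^{\beta;q}(x)
=h_k\,t^{\half(\ell+m)}\,T_k^t(\ell,m).
\]
This evaluates the sum of \cite[Theorem 4.1]{K2}. For $k=0$ the right-hand side
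is $h_0\,R_\ell^{\beta;q}(x)R_m^{\beta;q}(x)$, and we recover Rogers' formula.
\end{remark}

\begin{remark}
\label{history}
For $q=1$ the case $j=0$ is due to Carlitz; see \cite[\S2]{K2}. For general $q$
it is an instance of Stieltjes' convolution identity for moment sequences
\cite[Theorem 2.1]{IZ}. Indeed, Ismail and Stanton \cite{IS} represented the
continuous $q$-ultraspherical polynomials as moments, and the identity
corresponds to the parameters $a=b=q^{-1}t$, $c=q^{-1}tz^{-2}$ in the big
$q$-Jacobi example of Ismail and Zeng \cite[\S4.3]{IZ}. The moment
interpretation suggested treating $j=0$ first. The derivation in \cite{IZ} uses
an orthogonality measure and a Rodrigues formula, whereas Step~1 needs only
Lemma~\ref{lemC}.
\end{remark}

\section{Two limit cases}
\label{limits}
Lemma \ref{lemC} and Step 1 never divide by $t$, so they remain valid for $t=0$.
Then $r_n^0=H_n(x\,|\,q)$ is the continuous $q$-Hermite polynomial and
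$c_k^0=(-1)^kq^{\half k(k-1)}/(q;q)_k$. Step 1 thus proves Carlitz' formula
(see \cite[\S5]{K2})
\[
H_{\ell+m}(x\,|\,q)=\sum_{k=0}^{\min(\ell,m)}(-1)^kq^{\half k(k-1)}\,
\frac{(q^\ell,q^m;q^{-1})_k}{(q;q)_k}\,H_{\ell-k}(x\,|\,q)\,H_{m-k}(x\,|\,q).
\]

For $\beta=q^\alpha$ with $\alpha>-\half$ and $q\uparrow1$, the polynomial
$r_n^t$ tends to the ultraspherical polynomial $R_n^\alpha(x)$ normalized by
$R_n^\alpha(1)=1$, and \eqref{dual} tends to the dual addition formula of
\cite{K1}. With $s=q^\sigma$, relation \eqref{contig} divided by $1-q$ becomes
\begin{multline*}
\sigma R_{n-1}^\alpha(x)-(2\sigma+2\alpha+1)\,xR_n^\alpha(x)
+(\sigma+2\alpha+1)\,R_{n+1}^\alpha(x)\\
=(\sigma-n)\,\frac{2\alpha+1}{2\alpha+2}\,(1-x^2)\,R_{n-1}^{\alpha+1}(x).
\end{multline*}
The three values $s=q^n$, $q^m$, $t^{-1}$ used in the proof correspond to
$\sigma=n$, $m$, $-\alpha-\half$.

\end{document}
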